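\documentclass[12pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title[A short proof of Hardy-Littlewood-Sobolev estimates]{A short proof of the Hardy-Littlewood-Sobolev estimates for degenerate Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Degenerate Laplacians, Hedberg's inequality, reverse H\"older weights, heat kernel.}
\subjclass[2020]{Primary: 46E35, 42B25. Secondary: 35K08, 35J70.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Auscher and Baadi on fractional powers of the Laplacian associated with an $A_2$ weight in a reverse H\"older class. It covers all dimensions and exponents, including the weak type endpoint. The proof is Hedberg's pointwise argument, carried out on the dual side and along balls of dyadic weighted mass. It needs neither interpolation nor $L^p-L^q$ bounds for the semigroup.
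\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The degenerate Laplacian $\Delta_\omega=\omega^{-1}\operatorname{div}(\omega\nabla\,\cdot)$, with $\omega$ in the Muckenhoupt class $A_2(\R^n)$, is the model for the operators studied by Fabes, Kenig and Serapioni \cite{FKS}. Its heat kernel obeys Gaussian bounds relative to the measure $\omega(x)\,\dd x$ \cite{CUR,AN,B1}. However, the mass of a ball for this measure need not be comparable to a power of the radius, so the usual passage from heat kernel bounds to Sobolev inequalities is not available.

Auscher and Baadi found the form that the Hardy-Littlewood-Sobolev estimates take in this setting. Their result, which has since been applied to degenerate parabolic problems \cite{B2,B3}, reads as follows. The terms are defined in Section \ref{sec:prelim}.

\begin{thm}[{\cite[Theorem 1.1]{AB}}]\label{thm:main}
Let $n\ge1$, $1\le p<q<\infty$, $\alpha=\frac n2(\frac1p-\frac1q)$ and $\omega\in A_2(\R^n)\cap RH_{q/p}(\R^n)$. For some finite $C=C([\omega]_{A_2},[\omega]_{RH_{q/p}},n,p,q)$, every $f\in D((-\Delta_\omega)^\alpha)$ satisfies
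\begin{align}
\|\omega^{1/p}f\|_{L^q_{\dd x}}=\|f\|_{L^q_{\omega^{q/p}}}&\le C\|(-\Delta_\omega)^\alpha f\|_{L^p_\omega} &&\text{if } p>1,\label{eq:strong}\\
\|\omega f\|_{L^{q,\infty}_{\dd x}}&\le C\|(-\Delta_\omega)^\alpha f\|_{L^1_\omega} &&\text{if } p=1.\label{eq:weak}
\end{align}
Moreover, $\omega^{1/p}(-\Delta_\omega)^{-\alpha}$ defines a bounded operator from $L^p_\omega$ into $L^q_{\dd x}$ if $p>1$, and into $L^{q,\infty}_{\dd x}$ if $p=1$.
\end{thm}

The proof in \cite{AB}, which is the only one we know of, starts from $L^p-L^q$ bounds for the semigroup with a family of perturbed weights. These are turned into weak type bounds, which are then interpolated with a change of measure.

We argue pointwise instead. Put $\gamma=\frac1p-\frac1q$. Inequality \eqref{eq:strong} says that $\omega^\gamma(-\Delta_\omega)^{-\alpha}$ maps $L^p_\omega$ into $L^q_\omega$. The obstacle is the factor $\omega^\gamma$, which the hypothesis controls only on average. In the adjoint $h\mapsto(-\Delta_\omega)^{-\alpha}(\omega^\gamma h)$, this factor is averaged over balls $B$, and the reverse H\"older inequality uses it to convert the Euclidean scale $|B|^\gamma$ into the weighted scale $\omega(B)^\gamma$. Only one measure is then left, and Hedberg's proof of the classical inequality \cite{Hed} applies. The case $p=1$ is the same computation for an indicator function, without the maximal operator.

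Besides the spectral theorem and basic properties of $A_2$ weights, we quote three results: Gehring's lemma, the maximal theorem for doubling measures, and the Gaussian upper bound. The first and the third are also quoted as background in \cite{AB}. Nothing proved in \cite{AB} is used. The proof is in Section \ref{sec:HLS}, its relation to earlier arguments is described in Section \ref{sec:comparison}, and Section \ref{sec:coeff} deals with real coefficients.

\subsubsection*{\textbf{Notation}}
\begin{enumerate}[label=$\blacklozenge$]
\item $B(y,\rho)$ is the open Euclidean ball, $|E|$ is the Lebesgue measure of $E$, and $s'$ is the exponent conjugate to $s$. All function spaces are over $\R^n$.
\item The data $n,p,q,\alpha,\omega$ are always as in Theorem \ref{thm:main}, and
\[
\gamma:=\frac{2\alpha}{n}=\frac1p-\frac1q=\frac1{q'}-\frac1{p'}.
\]
\item $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $[\omega]_{A_2}$, $[\omega]_{RH_{q/p}}$, $n$, $p$ and $q$.
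\end{enumerate}

\section{Preliminaries and basic assumptions}\label{sec:prelim}

\subsection{Muckenhoupt weights}
A weight is a locally integrable function that is positive almost everywhere. The classes $A_2(\R^n)$ and $RH_s(\R^n)$, $1<s<\infty$, are defined by the finiteness of
\[
[\omega]_{A_2}:=\sup_Q\frac{\omega(Q)}{|Q|}\cdot\frac1{|Q|}\int_Q\omega^{-1}\,\dd x
\qquad\text{and}\qquad
[\omega]_{RH_s}:=\sup_Q\frac{|Q|}{\omega(Q)}\Big(\frac1{|Q|}\int_Q\omega^s\,\dd x\Big)^{1/s}
\]
respectively. Here $Q$ ranges over axis-parallel cubes, $\dd\omega:=\omega\,\dd x$ and $\omega(E):=\int_E\dd\omega$. The $A_2$ condition implies that $\omega(\R^n)=\infty$ and that
\begin{equation}\label{eq:doubling}
\omega(B(y,\lambda\rho))\lesssim\lambda^{2n}\,\omega(B(y,\rho)),\qquad y\in\R^n,\ \rho>0,\ \lambda\ge1;
\end{equation}
see \cite[Chapter 7]{Gra}. Note that $\rho\mapsto\omega(B(y,\rho))$ is a continuous increasing bijection of $(0,\infty)$.

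Gehring's lemma \cite{Geh} states that a weight in $RH_s(\R^n)$ lies in $RH_r(\R^n)$ for some $r>s$, where $r$ and the bound for $[\omega]_{RH_r}$ depend only on $n$, $s$ and $[\omega]_{RH_s}$. \textbf{We apply it with $s=q/p$ and fix the resulting exponent $r>q/p$.} Enclosing a ball in a cube and using \eqref{eq:doubling}, we get
\begin{equation}\label{eq:RH}
\int_B\omega^r\,\dd x\lesssim|B|^{1-r}\,\omega(B)^r\qquad\text{for every ball } B.
\end{equation}

\subsection{Function spaces}
For a weight $v$ we write $L^s_v=L^s(\R^n,v\,\dd x)$. The space $L^{q,\infty}_{\dd x}$ is complete for the quasi-norm $\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|^{1/q}$. Averages are always taken with respect to $\dd\omega$:
\[
\avg{\phi}_B:=\frac1{\omega(B)}\int_B\phi\,\dd\omega,\qquad M_\omega\phi(y):=\sup_{\rho>0}\avg{|\phi|}_{B(y,\rho)}.
\]
The maximal theorem \cite[Ch.~I, \S3]{Ste} states that $M_\omega$ is bounded on $L^s_\omega$ for $1<s<\infty$, with a bound depending only on $s$, $n$ and the constant in \eqref{eq:doubling}.

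\subsection{The degenerate Laplacian}
Let $H^1_\omega=\{u\in L^2_\omega:\nabla u\in (L^2_\omega)^n\}$. The closed form $\int\nabla u\cdot\overline{\nabla v}\,\dd\omega$ on $H^1_\omega$ determines a nonnegative self-adjoint operator $-\Delta_\omega$ on $L^2_\omega$. An element of its null space is constant, hence zero since $\omega(\R^n)=\infty$. The real powers of $-\Delta_\omega$ and their domains in $L^2_\omega$ are given by the spectral theorem. For $g\in L^2_\omega$, the map $t\mapsto e^{t\Delta_\omega}g$ is continuous in $L^2_\omega$, so we can and do take $e^{t\Delta_\omega}g(x)$ to be measurable in $(t,x)$.

The following bound holds for every $A_2$ weight. It goes back to Cruz-Uribe and Rios \cite{CUR}; see also \cite{AN}. We state it in the form of \cite[Theorem 1.1]{B1}, which covers all $n\ge 1$.

\begin{thm}[Gaussian upper bound]\label{thm:Gauss}
For each $t>0$, the operator $e^{t\Delta_\omega}$ on $L^2_\omega$ has an integral kernel $K_t$ with respect to $\dd\omega$, and for almost all $(x,y)$,
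\[
|K_t(x,y)|\le\frac{C\,e^{-c|x-y|^2/t}}{\omega(B(x,\sqrt t))^{1/2}\,\omega(B(y,\sqrt t))^{1/2}},
\]
where $C,c>0$ depend only on $n$ and $[\omega]_{A_2}$.
\end{thm}

\section{Hardy-Littlewood-Sobolev estimates}\label{sec:HLS}

For $g\in L^2_\omega$ and measurable $\phi\ge0$, define two functions with values in $[0,\infty]$ by
\[
Ug(x):=\int_0^\infty t^\alpha\,|e^{t\Delta_\omega}g(x)|\,\frac{\dd t}{t},
\qquad
J\phi(y):=\int_0^\infty|B(y,\rho)|^\gamma\,\avg{\phi}_{B(y,\rho)}\,\frac{\dd\rho}{\rho}.
\]
The first will serve as a majorant of $(-\Delta_\omega)^{-\alpha}g$. We show that $J$ controls it by duality, estimate $J$ pointwise, and then deduce the theorem.

\subsection{Key lemmas}

\begin{lem}\label{lem:dual}
For all $g\in L^2_\omega$ and all measurable $\phi\ge0$,
\[
\int_{\R^n}(Ug)\,\phi\,\dd\omega\lesssim\int_{\R^n}|g|\,J\phi\,\dd\omega.
\]
\end{lem}

\begin{proof}
Suppose that $(j-1)\sqrt t\le|x-y|<j\sqrt t$ with $j\ge 1$ an integer. For both $z=x$ and $z=y$ we have $B(y,j\sqrt t)\subset B(z,2j\sqrt t)$, so $\omega(B(y,j\sqrt t))\lesssim j^{2n}\omega(B(z,\sqrt t))$ by \eqref{eq:doubling}. With the summable sequence $c_j:=j^{2n}e^{-c(j-1)^2}$, Theorem \ref{thm:Gauss} therefore gives
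\begin{equation}\label{eq:kernel}
|K_t(x,y)|+|K_t(y,x)|\lesssim\sum_{j\ge1}c_j\,\frac{\one_{B(y,j\sqrt t)}(x)}{\omega(B(y,j\sqrt t))}.
\end{equation}
By Tonelli's theorem,
\[
\int_{\R^n}(Ug)\,\phi\,\dd\omega\lesssim\int_{\R^n}|g(y)|\sum_{j\ge1}c_j\int_0^\infty t^\alpha\avg{\phi}_{B(y,j\sqrt t)}\,\frac{\dd t}{t}\ \dd\omega(y).
\]
The substitution $\rho=j\sqrt t$ shows that the inner integral equals $2j^{-2\alpha}|B(0,1)|^{-\gamma}J\phi(y)$.
\end{proof}

The reverse H\"older condition enters only through the next lemma.

\begin{lem}\label{lem:pointwise}
The following estimates hold at every $y\in\R^n$.
\begin{enumerate}
\item If $p>1$, there is an exponent $a\in(1,q')$, depending only on $p,q,r$, such that every $h\ge0$ with $\|h\|_{L^{q'}_\omega}=1$ satisfies
\[
J(\omega^\gamma h)(y)^{p'}\lesssim M_\omega(h^a)(y)^{q'/a}.
\]
\item If $p=1$ and $0<|E|<\infty$, then $J\one_E(y)\lesssim|E|^{1/q'}$.
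\end{enumerate}
\end{lem}

\begin{proof}
(1) Define $a$ by $\gamma a'=r-1$. As $r-1>\frac qp-1=\gamma q$, we have $q<a'<\infty$, that is, $1<a<q'$. For any ball $B$, \eqref{eq:RH} can be written $\avg{\omega^{\gamma a'}}_B^{1/a'}\lesssim(\omega(B)/|B|)^\gamma$. Hence, by H\"older's inequality,
\begin{equation}\label{eq:exchange}
|B|^\gamma\,\avg{\omega^\gamma h}_B\lesssim\omega(B)^\gamma\,\avg{h^a}_B^{1/a}.
\end{equation}
Put $m:=M_\omega(h^a)(y)^{1/a}>0$; we may assume that $m<\infty$. For $k\in\mathbb Z$, let $B_k=B(y,\rho_k)$ be the ball with $\omega(B_k)=2^k$. We have the two bounds
\begin{equation}\label{eq:two}
\avg{h^a}_{B_k}^{1/a}\le m\qquad\text{and}\qquad\avg{h^a}_{B_k}^{1/a}\le\avg{h^{q'}}_{B_k}^{1/q'}\le2^{-k/q'}.
\end{equation}
The intervals $(\rho_{k-1},\rho_k]$ partition $(0,\infty)$. For $\rho$ in the $k$-th one, $B(y,\rho)$ lies in $B_k$ and carries at least half of its mass, so $\avg{\omega^\gamma h}_{B(y,\rho)}\le2\avg{\omega^\gamma h}_{B_k}$. Also, $\int_0^{\rho_k}|B(y,\rho)|^\gamma\frac{\dd\rho}{\rho}=\frac1{n\gamma}|B_k|^\gamma$. Together with \eqref{eq:exchange} and \eqref{eq:two}, this yields
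\[
J(\omega^\gamma h)(y)\lesssim\sum_{k\in\mathbb Z}|B_k|^\gamma\avg{\omega^\gamma h}_{B_k}
\lesssim\sum_{2^k\le m^{-q'}}2^{k\gamma}\,m+\sum_{2^k>m^{-q'}}2^{-k/p'}
\lesssim m^{q'/p'},
\]
where we used $\gamma-\frac1{q'}=-\frac1{p'}<0$ and $1-\gamma q'=\frac{q'}{p'}$.

(2) For any ball $B$, H\"older's inequality and \eqref{eq:RH} give
\[
\avg{\one_E}_B\le\frac{|E|^{1/r'}}{\omega(B)}\Big(\int_B\omega^r\,\dd x\Big)^{1/r}\lesssim\Big(\frac{|E|}{|B|}\Big)^{1/r'},
\]
and trivially $\avg{\one_E}_B\le1$. Now $r>q$, so $\gamma=\frac1{q'}<\frac1{r'}$. In the variable $v=|B(y,\rho)|$, we obtain
\[
J\one_E(y)\lesssim\int_0^{|E|}v^\gamma\,\frac{\dd v}{v}+|E|^{1/r'}\int_{|E|}^\infty v^{\gamma-1/r'}\,\frac{\dd v}{v}\lesssim|E|^{1/q'}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $g\in L^2_\omega\cap L^p_\omega$.

\medskip
\noindent\textbf{Step 1.} \emph{The bound for $Ug$ when $p>1$.} Let $h\ge0$ with $\|h\|_{L^{q'}_\omega}=1$. Since $q'/a>1$, Lemma \ref{lem:pointwise}(1) and the maximal theorem give $\|J(\omega^\gamma h)\|_{L^{p'}_\omega}\lesssim1$. By Lemma \ref{lem:dual} and H\"older's inequality, $\int(Ug)\,\omega^\gamma h\,\dd\omega\lesssim\|g\|_{L^p_\omega}$. Taking the supremum over $h$ and using $\gamma q+1=q/p$, we get
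\begin{equation}\label{eq:Ustrong}
\|\omega^{1/p}\,Ug\|_{L^q_{\dd x}}=\|\omega^\gamma\, Ug\|_{L^q_\omega}\lesssim\|g\|_{L^p_\omega}.
\end{equation}

\medskip
\noindent\textbf{Step 2.} \emph{The bound for $Ug$ when $p=1$.} Let $\lambda>0$ and let $E\subset\{\omega\,Ug>\lambda\}$ with $0<|E|<\infty$. By Lemma \ref{lem:dual} and Lemma \ref{lem:pointwise}(2),
\[
\lambda|E|\le\int_EUg\,\dd\omega\lesssim|E|^{1/q'}\|g\|_{L^1_\omega}.
\]
Dividing by $|E|^{1/q'}$ and taking the supremum over $E$ and $\lambda$, we get
\begin{equation}\label{eq:Uweak}
\|\omega\,Ug\|_{L^{q,\infty}_{\dd x}}\lesssim\|g\|_{L^1_\omega}.
\end{equation}

\medskip
\noindent\textbf{Step 3.} \emph{Identification with the fractional power.} In both cases $Ug<\infty$ almost everywhere. Hence
\[
Tg(x):=\frac1{\Gamma(\alpha)}\int_0^\infty t^\alpha\, e^{t\Delta_\omega}g(x)\,\frac{\dd t}{t}
\]
converges absolutely for almost every $x$, and $|Tg|\le Ug/\Gamma(\alpha)$. By \eqref{eq:Ustrong} and \eqref{eq:Uweak}, the linear map $\omega^{1/p}T$ extends from the dense subspace $L^2_\omega\cap L^p_\omega$ to a bounded operator from $L^p_\omega$ into $L^q_{\dd x}$ if $p>1$, and into $L^{q,\infty}_{\dd x}$ if $p=1$.

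Now let $f\in D((-\Delta_\omega)^\alpha)$ and take $g=(-\Delta_\omega)^\alpha f$. We may assume that $g\in L^p_\omega$, as otherwise there is nothing to prove. For each $\lambda>0$, the quantity $\frac1{\Gamma(\alpha)}\int_{1/R}^R(t\lambda)^\alpha e^{-t\lambda}\frac{\dd t}{t}$ increases to $1$ as $R\to\infty$. Since $-\Delta_\omega$ is injective, the spectral theorem gives
\begin{equation}\label{eq:reproducing}
\frac1{\Gamma(\alpha)}\int_{1/R}^Rt^\alpha\, e^{t\Delta_\omega}g\,\frac{\dd t}{t}\longrightarrow f\qquad\text{in } L^2_\omega.
\end{equation}
The left-hand side also tends to $Tg$ almost everywhere, so $f=Tg$. This proves \eqref{eq:strong} and \eqref{eq:weak}. It also shows that $T=(-\Delta_\omega)^{-\alpha}$ on $D((-\Delta_\omega)^{-\alpha})\cap L^p_\omega$, so $\omega^{1/p}T$ is the bounded operator in the statement. \qed

\begin{rem}
If $p>1$, the bounded extension is unique, because $D((-\Delta_\omega)^{-\alpha})\cap L^p_\omega$ is dense in $L^p_\omega$. To see this, let $g\in L^2_\omega\cap L^p_\omega$. By \eqref{eq:kernel} and H\"older's inequality,
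\[
|e^{t\Delta_\omega}g(y)|\lesssim\min\big(M_\omega g(y),\ \omega(B(y,\sqrt t))^{-1/p}\|g\|_{L^p_\omega}\big)
\]
almost everywhere, so $e^{t\Delta_\omega}g\to0$ in $L^p_\omega$ as $t\to\infty$ by dominated convergence. Fix an integer $N>\alpha$. Then $(I-e^{t\Delta_\omega})^Ng\to g$ in $L^p_\omega$, and $(I-e^{t\Delta_\omega})^Ng\in D((-\Delta_\omega)^{-\alpha})$ since $\lambda^{-\alpha}(1-e^{-t\lambda})^N$ is bounded in $\lambda>0$.

If $p=1$, this density, which is invoked in Step 4 of \cite[Section 3.2]{AB}, can fail. For $\omega=1$ and $q\ge2$ we have $4\alpha\ge n$, so any $g\in L^1$ with $|\xi|^{-2\alpha}\widehat g\in L^2$ has integral zero. Step 3 above does not need the density, since it constructs the extension from the integral formula.
\end{rem}

\section{Comparison with related results}\label{sec:comparison}

Starting from Theorem \ref{thm:Gauss} and Gehring's lemma, the argument in \cite[Sections 3.1 and 3.2]{AB} has four stages before the density step.
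\begin{enumerate}
\item The semigroup is shown to map $L^p_{\omega^{1+(p/q)\varepsilon}}$ into $L^q_{\omega^{q/p+\varepsilon}}$ for small $|\varepsilon|$, by a decomposition into cubes and Young's inequality on $\mathbb Z^n$. A variant is needed for $p=1$.
\item These bounds, at two auxiliary exponents, give weak type estimates for truncated integrals.
\item Two such estimates, with $\varepsilon$ tuned so that they concern the same operator, are combined by the Stein-Weiss interpolation theorem with change of measures.
\item The truncation is removed.
\end{enumerate}
Only the last stage has a counterpart here, namely \eqref{eq:reproducing}. The first three are replaced by Tonelli's theorem, H\"older's inequality, two geometric series and the maximal theorem, with the pair $(p,q)$ and the weight fixed throughout.

Splitting a potential into a part bounded by the maximal function and a part bounded by the norm is Hedberg's idea \cite{Hed}. Auscher and Martell \cite[Section 5]{AM} apply it to doubling measures for which the mass of a ball is bounded below by a power of the radius. The last remark of \cite[Section 4]{AB} considers that route, under a bound on $\alpha$ in terms of reverse doubling, and notes that it requires further assumptions on $\omega$. No such assumptions arise above because, after \eqref{eq:exchange}, the radii no longer appear. Passing to the dual side is what makes this possible. On the original side, the same exchange of scales at a point $x\in B$ would call for $\omega(x)\lesssim\omega(B)/|B|$, which is the stronger condition $RH_\infty$.

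The inequality $|B|^\gamma\avg{\omega^{\gamma a'}}_B^{1/a'}\lesssim\omega(B)^\gamma$ with $a'>q$, which lies behind \eqref{eq:exchange}, is a power bump condition in the sense of two-weight theory. See the work of Fefferman and Phong \cite{Fef}, Sawyer and Wheeden \cite{SW}, P\'erez \cite{Per} and Martell \cite{Mar}, of which \cite{SW} and \cite{Mar} treat general potential operators on spaces of homogeneous type. The combination of duality, H\"older's inequality with a bumped exponent and the maximal theorem is borrowed from that theory. We use none of its theorems, and none of its dyadic cubes, stopping times or testing conditions. Selecting concentric balls by their mass, and testing a weak type bound on sets, are standard devices too. The contribution of this note is the observation that these devices reduce Theorem \ref{thm:main} to the two pointwise bounds of Lemma \ref{lem:pointwise}.

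\section{Case of degenerate elliptic operators with coefficients}\label{sec:coeff}

As observed in \cite[Section 5]{AB}, Theorem \ref{thm:main} remains true for $L_\omega=-\omega^{-1}\operatorname{div}(A\nabla\,\cdot)$ when $A$ is real and measurable and $\omega^{-1}A$ is bounded and uniformly elliptic. The constants then depend on these two bounds as well. Our proof covers this case. Indeed, Theorem \ref{thm:Gauss} holds for $e^{-tL_\omega}$ by \cite[Theorem 1.1]{B1}, and Lemma \ref{lem:dual} does not use the symmetry of the kernel. Self-adjointness entered the proof of the theorem only through \eqref{eq:reproducing}. For the injective sectorial operator $L_\omega$ on the Hilbert space $L^2_\omega$, that limit is the Calder\'on reproducing formula for the function $z^\alpha e^{-z}$; see \cite[Theorem 5.2.6]{Haa}.

\begin{thebibliography}{CUR08}

\bibitem[AB25]{AB}
P.~Auscher and K.~Baadi, \emph{On Hardy-Littlewood-Sobolev estimates for degenerate Laplacians}, arXiv:2506.20368, version dated April 16, 2026.

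\bibitem[AM08]{AM}
P.~Auscher and J.~M. Martell, \emph{Weighted norm inequalities for fractional operators}, Indiana Univ. Math. J. \textbf{57} (2008), 1845--1869.

\bibitem[AN23]{AN}
A.~Ataei and K.~Nystr\"om, \emph{On fundamental solutions and Gaussian bounds for degenerate parabolic equations with time-dependent coefficients}, arXiv:2303.02606.

\bibitem[Baa25a]{B1}
K.~Baadi, \emph{Degenerate parabolic equations in divergence form: fundamental solution and Gaussian bounds}, arXiv:2503.07569.

\bibitem[Baa25b]{B2}
K.~Baadi, \emph{On well-posedness for second-order degenerate parabolic equations with unbounded lower-order terms}, arXiv:2512.03978.

\bibitem[Baa26]{B3}
K.~Baadi, \emph{A boundedness result for degenerate parabolic Riesz transforms with rough coefficients}, arXiv:2609.21949.

\bibitem[CUR08]{CUR}
D.~Cruz-Uribe and C.~Rios, \emph{Gaussian bounds for degenerate parabolic equations}, J. Funct. Anal. \textbf{255} (2008), 283--312; corrigendum, ibid. \textbf{267} (2014), 3507--3513.

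\bibitem[Fef83]{Fef}
C.~Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. (N.S.) \textbf{9} (1983), 129--206.

\bibitem[FKS82]{FKS}
E.~B. Fabes, C.~E. Kenig and R.~P. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations \textbf{7} (1982), 77--116.

\bibitem[Geh73]{Geh}
F.~W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem[Gra14]{Gra}
L.~Grafakos, \emph{Classical Fourier Analysis}, third ed., Graduate Texts in Mathematics 249, Springer, 2014.

\bibitem[Haa06]{Haa}
M.~Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, 2006.

\bibitem[Hed72]{Hed}
L.~I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem[Mar04]{Mar}
J.~M. Martell, \emph{Fractional integrals, potential operators and two-weight, weak type norm inequalities on spaces of homogeneous type}, J. Math. Anal. Appl. \textbf{294} (2004), 223--236.

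\bibitem[P\'er94]{Per}
C.~P\'erez, \emph{Two weighted inequalities for potential and fractional type maximal operators}, Indiana Univ. Math. J. \textbf{43} (1994), 663--683.

\bibitem[Ste93]{Ste}
E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem[SW92]{SW}
E.~Sawyer and R.~L. Wheeden, \emph{Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. \textbf{114} (1992), 813--874.

\end{thebibliography}

\end{document}
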